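\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{The exact rate of convergence of Bieberbach polynomials\\ on domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

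\begin{abstract}
Let $\varphi$ be the normalized conformal map of a Jordan domain $D$ onto a disc and let $\pi_n$ be the Bieberbach polynomials of $D$. When $\partial D$ is piecewise analytic without cusps and has smallest exterior angle $\pi\lambda$, Andrievskii and Gaier proved in 1992 that
\[
\|\varphi-\pi_n\|_\infty\le C\sqrt{\log n}\;n^{-\lambda/(2-\lambda)}.
\]
We remove the logarithm and find the exact asymptotics for all angles, including the exceptional angles $\pi/j$. Unless $\varphi$ is analytic on $\overline D$, there is an exponent $s\ge\lambda/(2-\lambda)$ such that $n^s\|\varphi-\pi_n\|_\infty$ has a finite positive limit, which we express through a Mellin--Barnes integral. Inside $D$, the functions $n^{2s}(\varphi-\pi_n)$ converge to an explicit rational function of $\varphi$. It follows that the uniform error of $\pi_n$ is within a constant factor of the best possible one.

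We also prove that on every quasidisc a power rate of convergence in the Dirichlet norm implies the same rate in the uniform norm. The reason is that the Grunsky operator remains a strict contraction on weighted sequence spaces.
\end{abstract}

\section{Introduction and main results}

A basic question about any method for computing conformal maps is how its accuracy depends on the shape of the domain.

Let $D$ be a bounded Jordan domain containing $0$, and let $\varphi$ be the conformal map of $D$ onto a disc $\{|w|<R\}$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Among all analytic functions with this normalization, $\varphi$ minimizes
\[
\|u\|_{\Dir}^2=\frac1\pi\int_D|u'(z)|^2\,d^2z .
\]
The \emph{Bieberbach polynomial} $\pi_n$ is the solution of the same problem among polynomials of degree at most $n$, see \cite{Bi}. It is the approximation to $\varphi$ produced by the Bergman kernel method. We write
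\[
\eps_n=\|\varphi-\pi_n\|_{\Dir},\qquad \|u\|_\infty=\sup_{D}|u| .
\]

One always has $\eps_n\to0$, but Keldysh \cite{Ke} showed that uniform convergence can fail. The standard way to obtain uniform estimates is Andrievskii's inequality \cite{An}: on a quasidisc, $\|u\|_\infty\le C\sqrt{\log n}\,\|u\|_{\Dir}$ for polynomials of degree $n\ge2$ vanishing at $0$. Suppose that $\partial D$ is piecewise analytic without cusps, with smallest exterior angle $\pi\lambda$. Gaier \cite{Ga88,Ga92} proved the bound $O(n^{-\lambda/(2-\lambda)}\log n)$ for the uniform error, and Andrievskii and Gaier \cite{AG} improved it to
\begin{equation}\label{AG}
\|\varphi-\pi_n\|_\infty\le C\sqrt{\log n}\;n^{-\lambda/(2-\lambda)} .
\end{equation}
The exponent cannot be improved in general \cite{Ga92,Ga98}. To our knowledge it has remained open whether the logarithm is needed; see \cite{Pr,MSS,LS} for later work. Our first result shows that no logarithm is lost in passing to the uniform norm, on any quasidisc.

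\begin{theorem}\label{thm:quasi}
If $D$ is a quasidisc, there is a constant $C$ such that
\[
\|\varphi-\pi_n\|_\infty\le C\sum_{j=0}^\infty\eps_{2^jn},\qquad n\ge1 .
\]
In particular, if $\eps_n=O(n^{-s})$ for some $s>0$, then $\|\varphi-\pi_n\|_\infty=O(n^{-s})$.
\end{theorem}

For domains with corners we can compute the error asymptotically. We call $D$ \emph{piecewise analytic} if $\partial D$ consists of finitely many analytic arcs which meet at points $z_1,\dots,z_m$ with interior angles $\pi\alpha_p$, $0<\alpha_p<2$. The value $\alpha_p=1$ is allowed. Put $\gamma_p=2-\alpha_p$. Let $g$ be the conformal map of $\D^*=\{|w|>1\}$ onto $D^*=\C\setminus\overline D$ with $g(\infty)=\infty$ and $g'(\infty)>0$, and write $z_p=g(w_p)$. There are nonzero constants $A_p$ and $C_p$ such that, as $\zeta\to0$ and $\omega\to0$,
\begin{equation}\label{local}
g(w_pe^\zeta)-z_p\sim A_p\zeta^{\gamma_p},\qquad
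\varphi_p(\omega)-\varphi(z_p)\sim C_p\,\omega^{1/\alpha_p},
\qquad\text{where }\varphi_p(\omega)=\varphi(z_p-A_p\omega).
\end{equation}
In the coordinate $\omega$, the domain $\overline D$ is tangent at the origin to the sector
\[
\Sigma_{\alpha_p}=\{0\}\cup\{|\arg\omega|\le\pi\alpha_p/2\},
\]
and $\varphi_p$ can be continued analytically around the origin, see Section~\ref{sec:corner}. The rate of convergence is governed by the difference between the two continuations to the negative axis.

\begin{lemma}\label{lem:jump}
Either $\varphi$ is analytic at $z_p$, or there are $\beta_p\ge1/\alpha_p$ and $J_p\neq0$ such that
\begin{equation}\label{jump}
\varphi_p(e^{i\pi}\omega)-\varphi_p(e^{-i\pi}\omega)\sim2\pi iJ_p\,\omega^{\beta_p},\qquad \omega\to0,\quad|\arg\omega|\le1 .
\end{equation}
If $1/\alpha_p$ is not an integer, then \eqref{jump} holds with $\beta_p=1/\alpha_p$ and $J_p=\pi^{-1}C_p\sin(\pi/\alpha_p)$. If $1/\alpha_p$ is an integer and \eqref{jump} holds, then $\beta_p$ is an integer larger than $1/\alpha_p$.
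\end{lemma}

The lemma is proved in Section~\ref{sec:lemmas}. We call $z_p$ \emph{singular} if \eqref{jump} holds. If there is no singular corner, then $\varphi$ is analytic on $\overline D$ and the convergence is geometric. Otherwise we put
\[
s=\min\{\beta_p\gamma_p: z_p\text{ singular}\}
\]
and let $\Cor$ be the set of indices $p$ for which the minimum is attained. Thus $s\ge\lambda/(2-\lambda)$, with equality unless the largest interior angle is $\pi/j$ for an integer $j$. For $p\in\Cor$ set
\begin{equation}\label{cp}
c_p=J_p\,\bigl(\alpha_p^{\alpha_p}\gamma_p^{\gamma_p}\bigr)^{\beta_p}\,\frac{\Gamma(1+\beta_p)^2}{\beta_p\,\Gamma(1+\alpha_p\beta_p)} .
\end{equation}
When $1/\alpha_p$ is not an integer this is $c_p=\pi^{-1}C_p\sin(\pi/\alpha_p)\,\gamma_p^{s}\,\Gamma(1/\alpha_p)^2$. For $0<\alpha<2$, $\gamma=2-\alpha$ and $\beta>0$, define
\begin{equation}\label{Psi}
\Psi_{\alpha,\beta}(\omega)=\frac1{2\pi i}\int_{\re v=-1/4}\frac{\beta}{\beta-v}\,\frac{\Gamma(-v)\Gamma(1+\alpha v)}{\Gamma(1+v)}\Bigl(\frac{\omega}{\alpha^\alpha\gamma^\gamma}\Bigr)^{v}dv,\qquad|\arg\omega|<\frac{\pi\alpha}2 .
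\end{equation}
The following is our main result. It is proved, with the other statements above Section~\ref{sec:weighted}, in Section~\ref{sec:main}.

\begin{theorem}\label{thm:uniform}
Let $D$ be piecewise analytic with at least one singular corner. For $p\in\Cor$ the function $\Psi_p=\Psi_{\alpha_p,\beta_p}$ extends continuously to $\Sigma_{\alpha_p}\cup\{\infty\}$, with $\Psi_p(0)=1$ and $\Psi_p(\infty)=0$, and
\begin{equation}\label{mainlimit}
\lim_{n\to\infty}n^s\|\varphi-\pi_n\|_\infty=\max_{p\in\Cor}\Bigl(|c_p|\max_{\Sigma_{\alpha_p}}|\Psi_p|\Bigr)\in(0,\infty).
\end{equation}
If $p\in\Cor$, $z^{(n)}\in\overline D$ and $n^{\gamma_p}(z_p-z^{(n)})/A_p\to\omega\in\C$, then
\begin{equation}\label{profile}
n^s(\varphi-\pi_n)(z^{(n)})\to-c_p\Psi_p(\omega).
\end{equation}
In particular, $\pi_n(z_p)-\varphi(z_p)\sim c_pn^{-s}$.
\end{theorem}

As an example, take the lens $|\arg\frac{1+z}{1-z}|<\pi\alpha/2$, where $1/\alpha$ is not an integer. Here $\varphi(z)=\alpha\tanh(\alpha^{-1}\operatorname{artanh}z)$ and $\frac{g-1}{g+1}=(\frac{w-1}{w+1})^\gamma$, and the theorem gives
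\[
\varphi(1)-\pi_n(1)\sim\frac{2\alpha}\pi\,\sin\Bigl(\frac\pi\alpha\Bigr)\,\Gamma\Bigl(\frac1\alpha\Bigr)^2\Bigl(\frac{2-\alpha}{2n}\Bigr)^{(2-\alpha)/\alpha}.
\]

Gaier also asked how far the rate improves on compact subsets of $D$; see the account in \cite{Pr}. The exponent exactly doubles.

\begin{theorem}\label{thm:interior}
Under the assumptions of Theorem~\ref{thm:uniform},
\begin{equation}\label{energy}
\lim_{n\to\infty}n^{2s}\eps_n^2=\frac12\sum_{p\in\Cor}\alpha_p\beta_p|c_p|^2,
\end{equation}
and, locally uniformly in $D$,
\begin{equation}\label{inside}
\lim_{n\to\infty}n^{2s}\bigl(\varphi(z)-\pi_n(z)\bigr)=\frac{\varphi(z)^2}{2R^2}\sum_{p\in\Cor}\frac{\alpha_p\beta_p|c_p|^2}{\varphi(z_p)-\varphi(z)} .
\end{equation}
\end{theorem}

Let $E_n$ be the distance in the uniform norm from $\varphi$ to the polynomials of degree at most $n$.

\begin{corollary}\label{cor:best}
Under the same assumptions there is a constant $C$ such that $\|\varphi-\pi_n\|_\infty\le CE_n$ for all $n\ge 1$.
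\end{corollary}

\subsection{The Grunsky operator on weighted spaces}\label{sec:weighted}

The Grunsky operator of $D$ is the symmetric matrix $B=(b_{k\ell})_{k,\ell\ge1}$ given by
\begin{equation}\label{grunsky}
\log\frac{g(w)-g(w')}{g'(\infty)(w-w')}=-\sum_{k,\ell\ge1}\frac{b_{k\ell}}{\sqrt{k\ell}}\,w^{-k}w'^{-\ell},\qquad w,w'\in\D^* .
\end{equation}
For a quasidisc its norm on $\ell^2$ is less than one \cite[Sec.~9.4]{Po}. All our uniform estimates come from the fact that this survives a small power weight. For a sequence $\x=(x_k)_{k\ge1}$ put $\|\x\|_\theta^2=\sum k^\theta|x_k|^2$.

\begin{theorem}\label{thm:weight}
If $D$ is a quasidisc, there are $\theta_0\in(0,1/2]$ and $\kappa<1$ such that $\|B\x\|_\theta\le\kappa\|\x\|_\theta$ whenever $|\theta|\le\theta_0$.
\end{theorem}

The proof is in Section~\ref{sec:weightproof}. Since $B^*=\overline B$, the same bound holds for $B^*$. Roughly speaking, the factor $\sqrt{\log n}$ in Andrievskii's inequality arises because the Faber coefficients of a polynomial may be spread over $\log n$ dyadic blocks. Theorem~\ref{thm:weight} implies that for a function orthogonal to the polynomials of degree at most $n$, the blocks below $n$ decay geometrically.

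\subsection{Discussion}

Two-sided estimates for the $L^2$ approximation of power and logarithmic singularities were proved by Maymeskul, Saff and Stylianopoulos \cite{MSS}, and applied to the Bergman kernel method there and in \cite{LS}. We therefore make no claim of novelty for the order of magnitude of $\eps_n$. Likewise, an upper bound of order $n^{-2s}$ inside $D$ follows from $L^2$ estimates by a standard duality argument. What Theorem~\ref{thm:interior} adds is the existence and the value of the limits.

We work in the basis of Faber polynomials, whose Gram matrix is $I-B^*B$. Beckermann and Stylianopoulos \cite{BS} used this classical identity to study Bergman polynomials outside $D$, continuing \cite{St}. Mi\~na-D\'iaz and Wennman \cite{MW} study Bergman polynomials for domains with reflection-invariant corners, at which $\varphi$ is analytic. Johansson and Viklund \cite{JV} showed that the Grunsky coefficients of a domain with corners are asymptotically a sum of modulated Hardy kernels, one for each corner, and they computed the symbol \eqref{symbol} of these kernels. Proposition~\ref{prop:B} below is an operator form of their result. We give a direct proof which also covers $\alpha_p=1$. The Gamma functions in \eqref{cp} and \eqref{Psi} come from a Wiener--Hopf factorization involving this symbol.

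The deduction of Theorem~\ref{thm:weight} from the case $\theta=0$ by interpolation is in the spirit of Meyers \cite{Me}, and its use for finite sections resembles Baxter's inequality \cite{Ba}. Contour deformations like the one used for Lemma~\ref{lem:coeff} appear in \cite{MD,St,JV}.

\subsection{Conjectures and problems}

We have not evaluated the maximum of $|\Psi_p|$ in \eqref{mainlimit} in closed form. It is at least $1$, with equality exactly when the limiting error is largest at the corner itself. Equality holds for $\alpha_p=1$, because $\Psi_{1,\beta}(\omega)=\beta\int_1^\infty e^{-t\omega}t^{-\beta-1}dt$. For which other angles does it hold?

Corollary~\ref{cor:best} suggests that there is an analogue of Bernstein's constant for corners.

\begin{conjecture}
Under the assumptions of Theorem~\ref{thm:uniform}, the sequence $n^sE_n$ converges.
\end{conjecture}

\subsection{Outline of the paper}

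Section~\ref{sec:prel} collects classical facts. In Section~\ref{sec:error} we write the error as the solution of a linear equation involving $B$. The main theorems are proved in Section~\ref{sec:main} from three propositions and two lemmas, which are established in Sections~\ref{sec:props} and~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prel}

From now on $D$ is a quasidisc. Piecewise analytic domains are quasidiscs by Ahlfors' criterion. The letter $C$ denotes constants which do not depend on $n$, and $\|\cdot\|$ without a subscript is the norm of $\ell^2$ or of $L^2(\R_+)$.

\subsection{The Dirichlet space}

Let $\Dir$ be the Hilbert space of analytic functions on $D$ with $u(0)=0$ and $\|u\|_{\Dir}<\infty$. Polynomials vanishing at $0$ are dense in $\Dir$ \cite[Ch.~I]{Ga87}. We write $S_n$ for the orthogonal projection onto those of degree at most $n$. Transplanting to the disc gives
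\begin{equation}\label{reproduce}
\langle u,\varphi\rangle_{\Dir}=R^2u'(0),\qquad \langle u,H_z\circ\varphi\rangle_{\Dir}=u(z),\qquad\text{where } H_z(w)=-\log\bigl(1-\overline{\varphi(z)}\,w/R^2\bigr).
\end{equation}

\subsection{Faber polynomials}

For the facts in this section see \cite[Ch.~3]{Po}. The Faber polynomial $F_k$ has degree $k$, and
\begin{align}
\frac{wg'(w)}{g(w)-z}-1&=\sum_{k\ge1}F_k(z)w^{-k},\qquad z\in\overline D,\ w\in\D^*,\label{generating}\\
\frac{F_k(g(w))}{\sqrt k}&=\frac{w^k}{\sqrt k}+\sum_{\ell\ge1}b_{k\ell}\frac{w^{-\ell}}{\sqrt\ell},\qquad w\in\D^*.\label{fabergrunsky}
\end{align}
For a finitely supported sequence $\x$ put
\[
U\x=\sum_kx_k\frac{F_k}{\sqrt k},\qquad T\x=U\x-U\x(0).
\]
Since $\partial D$ has zero area, the area theorem gives $\|T\x\|_{\Dir}^2=\|\x\|^2-\|B\x\|^2$. As $\|B\|<1$ and polynomials are dense, $T$ extends to an isomorphism of $\ell^2$ onto $\Dir$, and
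\begin{equation}\label{gram}
\langle T\x,T\y\rangle_{\Dir}=\langle(I-B^*B)\x,\y\rangle .
\end{equation}
We write $P_n$ for the projection of $\ell^2$ which keeps the coordinates $k\le n$.

\subsection{Conformal maps near a corner}\label{sec:corner}

Analytic arcs are understood to be analytic also at their endpoints. We use only the leading term of Lehman's expansion \cite{Le}, which says the following. Let $f$ map a half-plane conformally onto a domain, taking the boundary point $0$ to a corner at $0$ of opening $\pi\vartheta>0$ between two analytic arcs. Then $f$ and $f^{-1}$ continue analytically to the part near $0$ of any sector of finite opening on the Riemann surface of the logarithm. Uniformly in such a sector, they are asymptotic to nonzero multiples of $\zeta^\vartheta$ and $\zeta^{1/\vartheta}$ respectively.

This gives \eqref{local}, uniformly in sectors. By Cauchy's estimates these relations may be differentiated.

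\section{An equation for the error}\label{sec:error}

\begin{lemma}\label{lem:error}
Let $e_n=\varphi-S_n\varphi$. Then
\begin{equation}\label{bieb}
\varphi-\pi_n=\Bigl(1+\frac{\eps_n^2}{R^2}\Bigr)e_n-\frac{\eps_n^2}{R^2}\,\varphi,\qquad
\eps_n^2=\Bigl(1+\frac{\eps_n^2}{R^2}\Bigr)\|e_n\|_{\Dir}^2 .
\end{equation}
Moreover, if $u=T\x\in\Dir$ and $u-S_nu=T\y$, then
\begin{equation}\label{section}
(I-P_nB^*B)\y=(I-P_n)\x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{reproduce}, $\pi_n$ is the element of least norm in the range of $S_n$ with $\langle\pi_n,S_n\varphi\rangle_{\Dir}=R^2$. Hence $\pi_n=tS_n\varphi$ with $t=R^2/\|S_n\varphi\|_{\Dir}^2$. Since $\|\varphi\|_{\Dir}^2=\langle\pi_n,\varphi\rangle_{\Dir}=R^2$, we get
\[
\eps_n^2=\|\pi_n\|_{\Dir}^2-R^2=(t-1)R^2=t\|e_n\|_{\Dir}^2,
\]
and \eqref{bieb} follows.

Next, $(I-P_n)\y=(I-P_n)\x$ because $S_nu$ has degree at most $n$. By \eqref{gram}, the orthogonality of $T\y$ to the range of $S_n$ means that $P_n\y=P_nB^*B\y$. Adding the two identities gives \eqref{section}.
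\end{proof}

By Theorem~\ref{thm:weight}, the operator $P_nB^*B$ has norm at most $\kappa^2$ with respect to $\|\cdot\|_{-\theta}$. Therefore \eqref{section} implies
\begin{equation}\label{baxter}
\|\y\|_{-\theta}\le\frac{n^{-\theta/2}}{1-\kappa^2}\,\|(I-P_n)\x\|,\qquad0\le\theta\le\theta_0 .
\end{equation}

\section{Proofs of the main theorems}\label{sec:main}

We measure the concentration of a sequence at indices of order $n$ by the norm
\[
\|\x\|_{n,\theta}^2=\sum_{k\ge1}\bigl((k/n)^\theta+(n/k)^\theta\bigr)|x_k|^2 .
\]

\begin{proposition}\label{prop:sup}
Let $0<\theta\le\theta_0$. If $\|\x\|_{n,\theta}<\infty$, then the series $U\x$ converges uniformly on $\overline D$ and $\|U\x\|_\infty\le C\|\x\|_{n,\theta}$, where $C$ depends only on $D$ and $\theta$.
\end{proposition}

The proof is in Section~\ref{sec:weightproof}.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $u=S_{2N}\varphi-S_N\varphi=T\x$. Then $\x$ is supported in $[1,2N]$ and $S_Nu=0$, so \eqref{baxter} applies with $\y=\x$ and gives $\|\x\|_{N,\theta_0}\le C\|\x\|$. By Proposition~\ref{prop:sup} and \eqref{bieb},
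\[
\|u\|_\infty\le2\|U\x\|_\infty\le C\|\x\|\le C\|u\|_{\Dir}\le C\|e_N\|_{\Dir}\le C\eps_N .
\]
Since $S_N\varphi\to\varphi$ pointwise in $D$, summation over $N=2^jn$ gives $\|e_n\|_\infty\le C\sum_j\eps_{2^jn}$. Now use \eqref{bieb} and $\eps_n\le\eps_1$.
\end{proof}

In the rest of this section $D$ is as in Theorem~\ref{thm:uniform}. We solve \eqref{section} asymptotically by passing to the variable $t=k/n$. Define contractions $V_{n,p}:L^2(\R_+)\to\ell^2$ by
\[
(V_{n,p}a)_k=w_p^{-k}\sqrt n\int_{(k-1)/n}^{k/n}a(t)\,dt .
\]
If $\chi$ is the indicator function of $(0,1)$, then $P_nV_{n,p}a=V_{n,p}(\chi a)$. Let $L^2_\theta=L^2(\R_+,(t^\theta+t^{-\theta})dt)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Vbound}
\|V_{n,p}a\|_{n,\theta}\le C\|a\|_{L^2_\theta},\qquad0\le\theta\le\theta_0 .
\end{equation}
We use the Mellin transform $\tilde a(q)=\int_0^\infty a(t)t^{q-1/2}dt$, for which $\|a\|^2=\frac1{2\pi}\int_\R|\tilde a(i\xi)|^2d\xi$. Let $K_p$ be the operator on $L^2(\R_+)$ which multiplies $\tilde a$ by
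\begin{equation}\label{symbol}
k_p(q)=\frac{\sin\bigl(\pi q(1-1/\gamma_p)\bigr)}{\sin(\pi q/\gamma_p)} .
\end{equation}
On the imaginary axis this function is real, even and bounded. The next two propositions, proved in Section~\ref{sec:scaling}, give the scaling limits of $B^*B$ and $U$.

\begin{proposition}\label{prop:B}
For $a,a'\in L^2(\R_+)$ we have, as $n\to\infty$,
\[
\|B^*BV_{n,p}a-V_{n,p}K_p^2a\|\to0,\qquad\langle V_{n,p}a,V_{n,p'}a'\rangle\to\delta_{pp'}\langle a,a'\rangle .
\]
\end{proposition}

\begin{proposition}\label{prop:U}
Let $0<\theta\le\theta_0$ and $a\in L^2_\theta$. There is a continuous function $\mathcal U_pa$ on $\Sigma_{\alpha_p}\cup\{\infty\}$, vanishing at $\infty$, such that
\[
(UV_{n,p}a)(z^{(n)})\to\mathcal U_pa(\omega)
\]
whenever $z^{(n)}\in\overline D$ and $n^{\gamma_p}(z_p-z^{(n)})/A_p\to\omega\in\C\cup\{\infty\}$. In the interior of the sector, for $0<c<\min(\theta,\gamma_p)/2$,
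\begin{equation}\label{Umellin}
\mathcal U_pa(\omega)=\frac1{2\pi i}\int_{\re q=-c}\tilde a(q)\,\frac{\Gamma(-q/\gamma_p)\Gamma(1+q/\gamma_p)}{\Gamma(1+q)}\,\omega^{q/\gamma_p}\,dq .
\end{equation}
\end{proposition}

The limits $\omega$ which can occur here are exactly the points of $\Sigma_{\alpha_p}\cup\{\infty\}$, since $\overline D$ is tangent to the sector.

We also need the right-hand side of \eqref{section} and the solution of the limiting equation. They are given by the following two lemmas, proved in Section~\ref{sec:lemmas}. Put
\[
d_p=-J_p\Gamma(1+s),\qquad a_0(t)=(1-\chi(t))\,t^{-s-1/2}.
\]

\begin{lemma}\label{lem:coeff}
Let $H$ be analytic and bounded in a disc $\{|w|<R'\}$ with $R'>R$, and let $H(0)=0$. Then $H\circ\varphi=T\x$, where
\[
x_k=k^{-s-1/2}\Bigl(\sum_{p\in\Cor}d_pH'(\varphi(z_p))\,w_p^{-k}+o(1)\Bigr),\qquad k\to\infty .
\]
Moreover $|x_k|\le Ck^{-s-1/2}\sup|H|$, where $C$ depends only on $D$ and $R'$.
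\end{lemma}

\begin{lemma}\label{lem:WH}
For each $p\in\Cor$ there is a function $a_p$, belonging to $L^2_\theta$ for all small $\theta>0$, such that
\[
a_p-\chi K_p^2a_p=d_pa_0,\qquad\langle(I-K_p^2)a_p,a_p\rangle=\tfrac12\alpha_p\beta_p|c_p|^2,\qquad\mathcal U_pa_p=-c_p\Psi_p .
\]
\end{lemma}

These statements combine as follows.

\begin{lemma}\label{lem:limit}
Let $H$ be as in Lemma~\ref{lem:coeff}, and define $\y_n$ by $T\y_n=n^s(I-S_n)(H\circ\varphi)$. Then for all small $\theta>0$,
\[
\Bigl\|\y_n-\sum_{p\in\Cor}H'(\varphi(z_p))V_{n,p}a_p\Bigr\|_{n,\theta}\to0 .
\]
\end{lemma}

\begin{proof}
Call the difference $\mathbf r_n$, and let $\x$ be as in Lemma~\ref{lem:coeff}. The sequence $V_{n,p}a_0$ vanishes for $k\le n$ and equals $w_p^{-k}n^sk^{-s-1/2}(1+O(1/k))$ for $k>n$. Also $\sum_{k>n}n^{2s}k^{-2s-1}\le1/(2s)$. So \eqref{section} and Lemma~\ref{lem:coeff} give
\[
(I-P_nB^*B)\y_n=n^s(I-P_n)\x=\sum_{p\in\Cor}H'(\varphi(z_p))\,d_pV_{n,p}a_0+o(1)
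\]
in $\ell^2$. By Proposition~\ref{prop:B} and Lemma~\ref{lem:WH},
\[
(I-P_nB^*B)V_{n,p}a_p=V_{n,p}(a_p-\chi K_p^2a_p)+o(1)=d_pV_{n,p}a_0+o(1).
\]
Since $\|P_nB^*B\|\le\kappa^2<1$, it follows that $\|\mathbf r_n\|\to0$.

Choose $\theta<s$ so small that $2\theta\le\theta_0$ and $a_p\in L^2_{2\theta}$ for $p\in\Cor$. By \eqref{baxter}, the sums $\sum_k(n/k)^{2\theta}|(\y_n)_k|^2$ are bounded. For $k>n$ we have $|(\y_n)_k|=n^s|x_k|\le Cn^sk^{-s-1/2}$. Hence $\|\y_n\|_{n,2\theta}$ is bounded, and by \eqref{Vbound} so is $\|\mathbf r_n\|_{n,2\theta}$. The Cauchy--Schwarz inequality now gives
\[
\|\mathbf r_n\|_{n,\theta}^2\le\sqrt2\,\|\mathbf r_n\|\,\|\mathbf r_n\|_{n,2\theta}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
We apply Lemma~\ref{lem:limit} to the identity function and to a general $H$. With \eqref{gram}, Proposition~\ref{prop:B} and Lemma~\ref{lem:WH} this gives
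\begin{equation}\label{pairing}
n^{2s}\bigl\langle e_n,(I-S_n)(H\circ\varphi)\bigr\rangle_{\Dir}\to\frac12\sum_{p\in\Cor}\alpha_p\beta_p|c_p|^2\,\overline{H'(\varphi(z_p))} .
\end{equation}
The choice $H(w)=w$ and \eqref{bieb} give \eqref{energy}.

For $H=H_z$, the left side of \eqref{pairing} is $n^{2s}e_n(z)$ by \eqref{reproduce}. These functions of $z$ are locally uniformly bounded, by \eqref{baxter} with $\theta=0$ and the last statement of Lemma~\ref{lem:coeff}. By Vitali's theorem the convergence is locally uniform. Finally, since $|\varphi(z_p)|=R$,
\[
\overline{H_z'(\varphi(z_p))}-\frac{\varphi(z)}{R^2}=\frac{\varphi(z)}{R^2-\varphi(z)\overline{\varphi(z_p)}}-\frac{\varphi(z)}{R^2}=\frac{\varphi(z)^2}{R^2(\varphi(z_p)-\varphi(z))} .
\]
Together with \eqref{bieb} and \eqref{energy} this proves \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The continuity of $\Psi_p$ and the value $\Psi_p(\infty)=0$ follow from Proposition~\ref{prop:U} and Lemma~\ref{lem:WH}. Moving the contour in \eqref{Psi} just past the pole at $v=0$ and letting $\omega\to0+$ shows that $\Psi_p(0)=1$.

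By \eqref{bieb} and \eqref{energy}, it is enough to prove \eqref{mainlimit} and \eqref{profile} with $e_n$ in place of $\varphi-\pi_n$. Proposition~\ref{prop:U} with $z^{(n)}=0$ gives $(UV_{n,p}a_p)(0)\to0$. Hence Lemma~\ref{lem:limit} with $H(w)=w$ and Proposition~\ref{prop:sup} show that
\[
\Bigl\|n^se_n-\sum_{p\in\Cor}UV_{n,p}a_p\Bigr\|_\infty\to0 .
\]
Let $z^{(n)}\in\overline D$ be such that $n^{\gamma_p}(z_p-z^{(n)})/A_p$ has a limit $\omega_p\in\Sigma_{\alpha_p}\cup\{\infty\}$ for each $p\in\Cor$. Then
\[
n^se_n(z^{(n)})\to-\sum_{p\in\Cor}c_p\Psi_p(\omega_p).
\]
If one $\omega_p$ is finite, all the others are infinite, so at most one term is nonzero. This proves \eqref{profile} and the lower bound in \eqref{mainlimit}. For the upper bound, let $z^{(n)}$ be a point where $|e_n|$ is maximal, and argue along subsequences for which the limits $\omega_p$ exist.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
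Let $\varphi=T\x$. By Lemma~\ref{lem:coeff} and Proposition~\ref{prop:sup} the series converges uniformly, so by \eqref{fabergrunsky} the $k$th Fourier coefficient of $\varphi\circ g$ on the unit circle $\T$ is $x_k/\sqrt k$ for $k\ge1$. If $Q$ is a polynomial of degree at most $n$, then $(\varphi-Q)\circ g$ has the same coefficients for $k>n$. The Fej\'er kernel has $L^1$ norm one, so for $p\in\Cor$,
\[
n^sE_n\ge n^s\Bigl|\sum_{n<k<3n}\Bigl(1-\frac{|k-2n|}n\Bigr)w_p^k\frac{x_k}{\sqrt k}\Bigr|\longrightarrow|d_p|\int_1^3(1-|t-2|)\,t^{-s-1}dt>0 .
\]
Here we used Lemma~\ref{lem:coeff}; the terms from the other corners tend to zero by summation by parts. Since $E_n$ is nonincreasing, $E_n\ge cn^{-s}$ for all $n$, and the corollary follows from Theorem~\ref{thm:uniform}.
\end{proof}

\section{Weighted estimates and corner contributions}\label{sec:props}

\subsection{Proofs of Theorem~\ref{thm:weight} and Proposition~\ref{prop:sup}}\label{sec:weightproof}

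We use three standard facts. Composition with a quasiconformal homeomorphism of $\C$ preserves $\mathrm{BMO}(\C)$ \cite{Re}. If $\psi\in\mathrm{BMO}(\C)$ is real, then $e^{\theta\psi}$ is a Muckenhoupt $A_2$ weight for small $|\theta|$, by the John--Nirenberg inequality. The Beurling transform is bounded on $L^2(W)$ for every $A_2$ weight $W$ \cite{CF}.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Extend $g$ to a quasiconformal homeomorphism of $\C$, and let $\delta(w)=\min(1,||w|-1|)$. Since $\log\delta\in\mathrm{BMO}(\C)$, there is $\theta_1\in(0,1/2]$ such that $W=(\delta\circ g^{-1})^{-\theta}$ is an $A_2$ weight for $\theta=\pm\theta_1$. Fix one of these two values of $\theta$.

Let $\x$ be finitely supported. Define a locally Lipschitz function $h_0$ by $h_0(w)=0$ for $|w|\le1$ and
\[
h_0(w)=\sum_kx_k\frac{w^k-\bar w^{-k}}{\sqrt k},\qquad|w|>1 .
\]
Then $h=U\x-h_0\circ g^{-1}$ belongs to $W^{1,2}_{\mathrm{loc}}(\C)$. It is a polynomial in $D$, and by \eqref{fabergrunsky},
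\begin{equation}\label{hout}
h(g(w))=\sum_kx_k\frac{\bar w^{-k}}{\sqrt k}+\sum_\ell(B\x)_\ell\frac{w^{-\ell}}{\sqrt\ell},\qquad w\in\D^*.
\end{equation}
In particular $\nabla h\in L^2(\C)$, so $\partial h$ is the Beurling transform of $\bar\partial h$. As $\bar\partial h=0$ almost everywhere on $\overline D$,
\[
\int_{D^*}|\partial h|^2W\,d^2z\le C\int_{D^*}|\bar\partial h|^2W\,d^2z .
\]
We change variables by $z=g(w)$, insert \eqref{hout} and use polar coordinates. The result is
\[
\sum_km_k|(B\x)_k|^2\le C\sum_km_k|x_k|^2,\qquad m_k=k\int_1^\infty r^{-2k-1}\delta(r)^{-\theta}\,dr\asymp k^\theta .
\]
Thus $B$ is bounded with respect to $\|\cdot\|_{\pm\theta_1}$, say with norm at most $M$. By interpolation with change of measure \cite{SW}, its norm with respect to $\|\cdot\|_\theta$ is at most $\|B\|^{1-|\theta|/\theta_1}M^{|\theta|/\theta_1}$ for $|\theta|\le\theta_1$. Since $\|B\|<1$, the theorem follows.
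\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Suppose first that $\x$ is supported in $[1,N]$. For $|w|=e^{1/N}$, formula \eqref{fabergrunsky}, the Cauchy--Schwarz inequality and Theorem~\ref{thm:weight} give
\[
|U\x(g(w))|\le e\,\|\x\|_{-\theta}\Bigl(\sum_{k\le N}k^{\theta-1}\Bigr)^{1/2}+\|B\x\|_{-\theta}\Bigl(\sum_{\ell\ge1}\ell^{\theta-1}e^{-2\ell/N}\Bigr)^{1/2}\le CN^{\theta/2}\|\x\|_{-\theta}.
\]
By the maximum principle the same bound holds for $\|U\x\|_\infty$.

Now split a finitely supported $\x$ into the block $k\le n$ and the blocks $2^jn<k\le2^{j+1}n$, $j\ge0$. By the bound just proved, the first block contributes at most $C\|\x\|_{n,\theta}$, and block $j$ contributes at most $C2^{-j\theta/2}\|\x\|_{n,\theta}$. This proves the estimate for finitely supported sequences. Applied to differences of partial sums, it gives the general case.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:B} and~\ref{prop:U}}\label{sec:scaling}

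Fix $p$ and write $\gamma=\gamma_p$, $K=K_p$ and $V_n=V_{n,p}$. We test both statements on the functions
\[
f_\sigma(t)=\sqrt t\,e^{-\sigma t},\qquad\tilde f_\sigma(q)=\Gamma(1+q)\sigma^{-1-q},\qquad\sigma>0 .
\]
By the uniqueness theorem for the Laplace transform, their span is dense in $L^2_\theta$ for $0\le\theta\le\theta_0$. Define the sequence $\mathbf f_n=\mathbf f_{n,p,\sigma}$ by
\[
(\mathbf f_n)_k=w_p^{-k}n^{-1/2}f_\sigma(k/n)=\frac{\sqrt k}n\,(w_pe^{\sigma/n})^{-k}.
\]
The $k$th entry of $\mathbf f_n-V_nf_\sigma$ is $O(n^{-1}e^{-\sigma k/2n})$, so
\begin{equation}\label{sample}
\|\mathbf f_n-V_nf_\sigma\|_{n,\theta}\to0,\qquad 0\le\theta\le\theta_0 .
\end{equation}

Let $\HH=\{\re\zeta>0\}$ and $\HH_n=\{\zeta\in\HH:|\im\zeta|<\pi n\}$. The function
\[
g_n(\zeta)=n^\gamma\bigl(g(w_pe^{\zeta/n})-z_p\bigr)/A_p
\]
is univalent in $\HH_n$. By \eqref{local}, uniformly on bounded subsets of $\HH$,
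\begin{equation}\label{gn}
g_n(\zeta)=\zeta^\gamma(1+o(1)),\qquad g_n'(\zeta)=\gamma\zeta^{\gamma-1}(1+o(1)).
\end{equation}
Since $g$ is injective on $\overline{\D^*}$, \eqref{local} also gives $|g_n(\zeta)|\ge c\min(|\zeta|,n)^\gamma$ on $\HH_n$ for some $c>0$. The following identity is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:laplace}
For $\sigma>0$ and $\zeta\in\HH$,
\[
\int_0^\infty(Kf_\sigma)(t)\sqrt t\,e^{-\zeta t}\,dt=\Lambda(\zeta):=\frac1{(\sigma-\zeta)^2}-\frac{\gamma^2(\sigma\zeta)^{\gamma-1}}{(\sigma^\gamma-\zeta^\gamma)^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
For $\x\in\ell^2$ and $a\in L^2(\R_+)$ put
\[
\mathcal L_n\x(\zeta)=1_{\HH_n}(\zeta)\,\frac1n\sum_\ell\sqrt\ell\,x_\ell\,(w_pe^{\zeta/n})^{-\ell},\qquad
\mathcal La(\zeta)=\int_0^\infty a(t)\sqrt t\,e^{-\zeta t}\,dt .
\]
By Parseval's formula, both maps are isometries into $L^2(\HH,\pi^{-1}d^2\zeta)$. Let $\overline V_n$ be defined like $V_n$, with $w_p^k$ in place of $w_p^{-k}$. Then $\mathcal L_n\overline V_na\to\mathcal La$ pointwise, and the norm of $\mathcal L_n\overline V_na$ is at most that of $\mathcal La$. Hence
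\begin{equation}\label{LV}
\mathcal L_n\overline V_na\to\mathcal La\quad\text{in }L^2(\HH).
\end{equation}

Differentiating \eqref{grunsky} once in each variable, we find that on $\HH_n$
\begin{equation}\label{LB}
\mathcal L_nB\mathbf f_n(\zeta)=\frac1{4n^2\sinh^2\frac{\sigma-\zeta}{2n}}-\frac{g_n'(\sigma)g_n'(\zeta)}{(g_n(\sigma)-g_n(\zeta))^2}.
\end{equation}
We claim that this tends to $\Lambda$ in $L^2(\HH)$. Fix a large $L$. By \eqref{gn}, on $\HH\cap\{|\zeta|\le L\}$ minus a small disc about $\sigma$, there is pointwise convergence with the square integrable majorant $C(1+|\zeta|^{\gamma-1})$. On the small disc the convergence is uniform, by the maximum principle.

On $\HH_n\cap\{|\zeta|>L\}$ the first term of \eqref{LB} is $O(|\zeta|^{-2})$. For the second term we substitute $\eta=g_n(\zeta)$. For $n\ge L$, the integral of its squared modulus over this set is at most
\[
|g_n'(\sigma)|^2\int_{|\eta|\ge cL^\gamma}\frac{d^2\eta}{|g_n(\sigma)-\eta|^4}\le CL^{-2\gamma}.
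\]
Letting $L\to\infty$ proves the claim.

By Lemma~\ref{lem:laplace}, $\Lambda=\mathcal LKf_\sigma$. So the claim, \eqref{LV} and \eqref{sample} show that
\[
\|BV_na-\overline V_nKa\|\to0
\]
for $a=f_\sigma$, and by density for all $a\in L^2(\R_+)$. The operator $K$ commutes with complex conjugation, because its symbol is real and even. Conjugating, we get $\|B^*\overline V_na-V_nKa\|\to0$. Together these two limits give the first assertion.

For the second, put $\rho=\bar w_pw_{p'}e^{-(\sigma+\sigma')/n}$. Then
\[
\langle\mathbf f_{n,p,\sigma},\mathbf f_{n,p',\sigma'}\rangle=\frac\rho{n^2(1-\rho)^2}\to\frac{\delta_{pp'}}{(\sigma+\sigma')^2}=\delta_{pp'}\langle f_\sigma,f_{\sigma'}\rangle,
\]
and we conclude by \eqref{sample} and density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Let $\omega_n=n^\gamma(z_p-z^{(n)})/A_p\to\omega$. By \eqref{generating} and \eqref{gn},
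\[
U\mathbf f_n(z^{(n)})=\frac{g_n'(\sigma)}{g_n(\sigma)+\omega_n}-\frac1n\longrightarrow\frac{\gamma\sigma^{\gamma-1}}{\sigma^\gamma+\omega}=:\mathcal U_pf_\sigma(\omega).
\]
The limit is continuous on $\Sigma_{\alpha_p}\cup\{\infty\}$ and vanishes at $\infty$. By \eqref{sample} and Proposition~\ref{prop:sup} we may replace $\mathbf f_n$ by $V_nf_\sigma$. This proves the first assertion for $a$ in the span of the $f_\sigma$.

By \eqref{Vbound} and Proposition~\ref{prop:sup}, $\|UV_na\|_\infty\le C\|a\|_{L^2_\theta}$ for all $a\in L^2_\theta$. Hence $\sup|\mathcal U_pa|\le C\|a\|_{L^2_\theta}$ on the span, and the first assertion extends to $L^2_\theta$ by density.

For $a=f_\sigma$, the substitution $q=\gamma v$ reduces \eqref{Umellin} to the classical formula
\[
\frac1{2\pi i}\int_{\re v=-c/\gamma}\Gamma(-v)\Gamma(1+v)X^v\,dv=\frac1{1+X},\qquad X=\omega/\sigma^\gamma .
\]
On the line $\re q=-c$ we have $|\tilde a(q)|\le C\|a\|_{L^2_\theta}$. By Stirling's formula, the rest of the integrand in \eqref{Umellin} is bounded by a power of $|q|$ times $\exp\bigl(-(\pi\alpha_p/2-|\arg\omega|)\,|\im q|/\gamma\bigr)$. So both sides of \eqref{Umellin} are continuous on $L^2_\theta$, and the formula holds in general.
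\end{proof}

\section{Proofs of technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
If $1/\alpha_p$ is not an integer, the assertion follows at once from \eqref{local}, which holds in every sector.

Let $1/\alpha_p=j$ be an integer. In the coordinate $\omega$, the Schwarz reflections $r_\pm$ in the two arcs are defined in a full neighborhood of $0$, and $r_\pm(\omega)=e^{\pm i\pi\alpha_p}\bar\omega\,(1+O(|\omega|))$. Lift them to the Riemann surface of the logarithm so that
\[
\arg r_\pm(\omega)=\pm\pi\alpha_p-\arg\omega+O(|\omega|).
\]
The identity $\varphi_p\circ r_\pm=R^2/\overline{\varphi_p}$ holds near the corresponding arc. By analytic continuation it holds for small $\omega$ in every sector. Therefore $\varphi_p$ is invariant under $r_+\circ r_-$.

This map increases the argument by $2\pi/j+O(|\omega|)$. Its $j$th iterate thus has the form $\omega\mapsto e^{2\pi i}\tau^{-1}(\omega)$, where $\tau(\omega)=\omega+O(\omega^2)$ is analytic at $0$. We obtain
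\[
\varphi_p(e^{2\pi i}\omega)=\varphi_p(\tau(\omega)).
\]
If $\tau$ is the identity, then $\varphi_p$ is single-valued and bounded near $0$, hence analytic there. Otherwise $\tau(\omega)-\omega\sim b\omega^{\nu+1}$ with $b\ne0$ and $\nu\ge1$. Since $\varphi_p'(\omega)\sim jC_p\omega^{j-1}$, we get
\[
\varphi_p(e^{2\pi i}\omega)-\varphi_p(\omega)\sim jC_pb\,\omega^{j+\nu}
\]
in every sector. Replacing $\omega$ by $e^{-i\pi}\omega$ gives \eqref{jump} with $\beta_p=j+\nu$ and $2\pi iJ_p=(-1)^{j+\nu}jC_pb$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
Let $u=H\circ\varphi$, and define $\x$ by
\[
\frac{x_k}{\sqrt k}=\frac1{2\pi i}\int_\T u(g(w))\,w^{-k-1}\,dw .
\]
Cut the annulus $1<|w|<e^\rho$ along the radial segments starting at the points $w_p$. If $\rho$ is small, then $\varphi\circ g$ extends from $\T$ to an analytic function in each piece, continuous on the closure of the piece and of modulus at most $(R+R')/2$. Away from the $w_p$ this follows by reflection, and near them from Section~\ref{sec:corner}.

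The point $w=w_pe^t$ of a cut corresponds to the local coordinate $\omega=-t^{\gamma_p}(1+o(1))$. It is reached with $\arg\omega$ near $-\pi$ from the side where $\arg(w/w_p)>0$, and with $\arg\omega$ near $\pi$ from the other side. Let $\Delta_p(t)$ be the value of $u\circ g$ from the first side minus its value from the second. By Cauchy's theorem,
\[
\frac{x_k}{\sqrt k}=\sum_{p=1}^m\frac{w_p^{-k}}{2\pi i}\int_0^\rho\Delta_p(t)e^{-kt}\,dt+O\bigl(e^{-k\rho}\sup|H|\bigr).
\]
If $z_p$ is not singular, then $\Delta_p=0$ for $\rho$ small. Otherwise \eqref{jump} gives
\[
\Delta_p(t)=-2\pi iJ_p\bigl(H'(\varphi(z_p))+o(1)\bigr)t^{\beta_p\gamma_p}\quad\text{as }t\to0,\qquad|\Delta_p(t)|\le Ct^{\beta_p\gamma_p}\sup|H| .
\]
The asymptotic formula and the bound for $x_k$ follow by dominated convergence after scaling $t$ by $k$.

It remains to see that $u=T\x$. We have $\|\x\|_{1,\theta}<\infty$ for $\theta<2s$, so $U\x$ converges uniformly on $\overline D$ by Proposition~\ref{prop:sup}. By \eqref{fabergrunsky}, the Fourier coefficients of $(u-U\x)\circ g$ with positive index vanish. Hence $u-U\x$ extends to a bounded continuous function on $\C$ which is analytic off the rectifiable curve $\partial D$. By the theorems of Morera and Liouville it is constant. Since $u(0)=0$, we get $u=T\x$.
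\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:WH}]
We drop the index $p$ from $\alpha,\beta,\gamma$, so that $s=\beta\gamma$, and put $\mu=\alpha^\alpha\gamma^\gamma$. With $q=\gamma v$, define
\[
G(q)=\sqrt{\alpha\gamma}\,\mu^{v}\,\frac{\Gamma(1+v)^2}{\Gamma(1+\alpha v)\Gamma(1+\gamma v)} .
\]
Since $\alpha+\gamma=2$, Stirling's formula shows that $G(q)\to1$ as $q\to\infty$ in any right half-plane. Thus $G$ and $1/G$ are analytic and bounded in $\re q>-c_0$ for some $c_0>0$. The identity $\sin^2X-\sin^2Y=\sin(X+Y)\sin(X-Y)$ and the reflection formula for $\Gamma$ give
\begin{equation}\label{factor}
1-k_p(q)^2=\frac{\sin(\pi\alpha v)\sin(\pi\gamma v)}{\sin^2(\pi v)}=G(q)G(-q).
\end{equation}
Note also that by \eqref{cp},
\begin{equation}\label{dG}
d_pG(s)=-\sqrt{\alpha\gamma}\,\beta c_p .
\end{equation}

Define $a_p$ by
\[
\tilde a_p(q)=\frac{d_pG(s)}{(s-q)G(q)} .
\]
This function is analytic and $O((1+|q|)^{-1})$ in a strip around the imaginary axis, so $a_p\in L^2_\theta$ for small $\theta$. By the Paley--Wiener theorem, the Mellin transforms of functions supported in $(0,1)$ form the Hardy space $H^2$ of the right half-plane. Those of functions supported in $(1,\infty)$ form $H^2$ of the left half-plane. Now $\tilde a_0(q)=1/(s-q)$, and by \eqref{factor},
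\[
\tilde a_p-d_p\tilde a_0=d_p\,\frac{G(s)/G(q)-1}{s-q},\qquad(1-k_p^2)\,\tilde a_p=\frac{d_pG(s)G(-q)}{s-q}.
\]
The first function is in $H^2$ of the right half-plane, and the second is in $H^2$ of the left half-plane. This means that $(1-\chi)a_p=d_pa_0$ and $\chi a_p=\chi K_p^2a_p$, which proves the first identity of the lemma.

On the imaginary axis $1-k_p^2=|G|^2$. By Plancherel's theorem and \eqref{dG},
\[
\langle(I-K_p^2)a_p,a_p\rangle=\frac{|d_pG(s)|^2}{2\pi}\int_\R\frac{d\xi}{s^2+\xi^2}=\frac{\alpha\gamma\beta^2|c_p|^2}{2s}=\frac12\alpha\beta|c_p|^2 .
\]
Finally, \eqref{dG} gives
\[
\tilde a_p(q)\,dq=-c_p\,\frac\beta{\beta-v}\,\frac{\Gamma(1+\alpha v)\Gamma(1+\gamma v)}{\mu^v\,\Gamma(1+v)^2}\,dv .
\]
We insert this in \eqref{Umellin} and move the contour to $\re v=-1/4$, which crosses no pole. The result is $\mathcal U_pa_p=-c_p\Psi_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
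Both sides are analytic in $\HH$, so we may take $\zeta=\sigma e^y$ with $y$ real. By Plancherel's theorem and the formula $|\Gamma(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$, the left side equals
\[
\frac1{2\pi\sigma\zeta}\int_\R k_p(i\xi)\frac{\pi\xi}{\sinh\pi\xi}\,e^{i\xi y}\,d\xi
=\frac1{\sigma\zeta}\int_0^\infty\xi\Bigl(\coth\frac{\pi\xi}\gamma-\coth\pi\xi\Bigr)\cos(\xi y)\,d\xi .
\]
Differentiating and rescaling the classical integral $\int_0^\infty\frac{\sin\xi y}{e^{2\pi\xi}-1}\,d\xi=\frac14\coth\frac y2-\frac1{2y}$ gives
\[
\int_0^\infty\xi\Bigl(\coth\frac{\pi\xi}\gamma-1\Bigr)\cos(\xi y)\,d\xi=\frac1{y^2}-\frac{\gamma^2}{4\sinh^2(\gamma y/2)} .
\]
Subtracting the same identity with $\gamma=1$, we find that the left side is
\[
\frac1{\sigma\zeta}\Bigl(\frac1{4\sinh^2(y/2)}-\frac{\gamma^2}{4\sinh^2(\gamma y/2)}\Bigr)=\Lambda(\zeta).\qedhere
\]
\end{proof}

\end{document}
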